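\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\hZ}{\widehat{\mathcal{Z}}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\vl}{\vec{\lambda}}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
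\newtheorem{Remark}{Remark}[section]

\title{Quantum Toda equations of arbitrary rank\\ from $\mathbb{C}^2/\mathbb{Z}_2$ blowup relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bershtein and Shchechkin proved that Fourier series of pure 5d $SU(2)$ Nekrasov functions with $q_1q_2=1$ satisfy $q$-Painlev\'e equations in Toda form, and Shchechkin later removed the condition $q_1q_2=1$. We prove the corresponding quantum Toda equations for any rank $N$ and generic $q_1,q_2$, with $N_f$ matter fields and Chern-Simons level $-N\le m\le N-N_f$. We also obtain commutation relations for the quantum tau functions and Hirota-Miwa equations in the masses.

The case $q_1q_2=1$, $N_f=0$ proves the conjecture of Bershtein, Gavrylenko and Marshakov on deautonomized cluster Toda chains for all ranks and levels.
\end{abstract}

\tableofcontents

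\section{Introduction}

\paragraph{Motivation.}
Since the work \cite{GIL12}, tau functions of Painlev\'e equations have been written as Fourier series of Nekrasov partition functions. In the $q$-difference setting such a formula was proposed in \cite{BS16} and proved by Bershtein and Shchechkin \cite{BS18} and by Matsuhira and Nagoya \cite{MN18}. The theorem of \cite{BS18}, together with its Chern-Simons version, says that the Fourier series of pure 5d $SU(2)$ Nekrasov functions with $q_1q_2=1$ solves the case $N=2$, $m=0,1,2$ of the system
\begin{equation}\label{eq:Toda}
\cT_j(qz)\cT_j(q^{-1}z)=\cT_j(z)^2-z^{1/N}\cT_{j+1}(q^{m/N}z)\cT_{j-1}(q^{-m/N}z),\qquad j\in\ZZ/N\ZZ .
\end{equation}
Bershtein, Gavrylenko and Marshakov \cite{BGM18} derived \eqref{eq:Toda} from cluster Toda chains and conjectured that $SU(N)$ Nekrasov functions of level $m$ solve it for all $0\le m\le N$. The case $N>2$ is posed as an open problem in \cite[Sec.~5]{BS18}. The same three authors proposed that for generic $q_1,q_2$ the Fourier series should solve a quantized equation, with quantum parameter $p=q_1q_2$ \cite{BGM17}, \cite{BGM18}.

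The closest later result is that of Shchechkin \cite{S20}, who proved the bilinear relations for generic $q_1,q_2$ in the pure $SU(2)$ theory, including a Chern-Simons version. For $SU(2)$ with matter, bilinear equations on tau functions with $q_1q_2=1$ are studied in \cite{JNS17}, \cite{MN18}, \cite{St25}, \cite{KW26}, and quantum equations in four dimensions in \cite{BST25}. In higher rank and for $q_1q_2=1$, Nagoya \cite{Ng20} solved a $q$-difference linear problem in terms of Nekrasov functions with matter. As far as we know, for $N>2$ the conjecture of \cite{BGM18} had been proved only for the analog of the algebraic solution \cite{BG19}.

Here we treat arbitrary rank, generic $q_1,q_2$, the Chern-Simons term and fundamental matter together. Theorem \ref{thm:main} gives the quantum Toda equation, the commutation relations and the equations in the masses in the range $-N\le m\le N-N_f$, which includes $N_f=2N$. Theorem \ref{thm:BGM} is the conjecture of \cite{BGM18}, with convergence of the series.

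\paragraph{Method.}
A Fourier coefficient of a product of two tau functions is a bilinear sum $\hZ$ of Nekrasov functions, namely a partition function on the resolution of $\mathbb{C}^2/\ZZ_2$. In \cite{BS18} and \cite{S20} relations among such sums are deduced from Nakajima-Yoshioka relations on the blowup of $\mathbb{C}^2$. We do not use these relations. Instead we introduce sums $\hZ^{(n)}$, $n\ge0$, over $N$-tuples of Young diagrams with a chessboard colouring, and prove three facts.
\begin{enumerate}
\item $\hZ^{(n)}\to\hZ$ as $n\to\infty$, term by term.
\item $\hZ^{(n)}=\hZ^{(n-1)}$, provided that a certain Laurent polynomial has small enough degree.
\item The sums $\hZ^{(0)}$ satisfy linear relations of Pl\"ucker type.
\end{enumerate}
For the last two facts we fix all boxes of one colour. The remaining sum runs over subsets of a finite set and is handled by the residue theorem in one variable.

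The argument is elementary, but it is guided by known geometry. Moduli of sheaves on the orbifold and on its resolution are quiver varieties for different stability conditions \cite{Nk07}, and their fixed points are related by cores and quotients \cite{Na09}. Wall-crossing was used to prove blowup relations in \cite{NY09}. Ohkawa \cite{O18} applied it to $\mathbb{C}^2/\ZZ_2$ and proved the conjecture of \cite{IMO13}. His result is cohomological and has no insertion along the exceptional curve. Our second step is a $K$-theoretic counterpart with such insertions. The third step is a fixed point form of the two push-forwards along Nakajima's Hecke correspondence \cite{Nk01}, computed by residues as in \cite{Ne15}. The only nontrivial results that we use without proof are the arm-leg formula \eqref{eq:T} and the enumeration of partitions with a given $2$-core.

\paragraph{Content.}
Section \ref{sec:setup} contains the definitions and the two main theorems. In Section \ref{sec:orb} we carry out the first two steps. In Section \ref{sec:rel} we prove a general family of blowup relations (Theorem \ref{thm:blowup}) and deduce the main theorems. Section \ref{sec:disc} lists some questions left open. Convergence for $q_1q_2=1$ is proved in Appendix \ref{sec:conv}.

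\section{Toda equations and quantum tau functions}\label{sec:setup}

\subsection{$q$-difference Toda equations}

The coefficients of \eqref{eq:Toda} can be absorbed into the unknown functions. For $j,k\in\ZZ$ put
\begin{equation}\label{eq:gauge}
\tau_{j,k}=\phi_j(q^kz)\,\cT_j(q^{k+mj/N}z),\qquad
\phi_j(z)=z^{\frac{j^2}{2N}}q^{\frac{mj^3}{6N^2}-\frac{mj}{12}} .
\end{equation}
We have $\phi_j(qz)\phi_j(q^{-1}z)=\phi_j(z)^2$ and $\phi_{j+1}(z)\phi_{j-1}(z)=(q^{mj/N}z)^{1/N}\phi_j(z)^2$. Hence \eqref{eq:Toda} is equivalent to
\begin{equation}\label{eq:Q}
\tau_{j,k-1}\tau_{j,k+1}=\tau_{j,k}^2-\tau_{j+1,k}\tau_{j-1,k}.
\end{equation}
This is the $Q$-system of type $A_\infty$. In its quantum version \cite{DK11} the order of the factors matters, and variables from one cluster commute up to a power of the quantum parameter. We will construct solutions of this kind.

\subsection{Nekrasov functions and their Fourier series}

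Fix integers $N\ge1$, $N_f\ge0$ and $m$. The parameters are $q_i=e^{\epsilon_i}$ ($i=1,2$), $u_\alpha=e^{a_\alpha}$ ($1\le\alpha\le N$), the masses $M_f$ ($1\le f\le N_f$) and $z$. Their logarithms are fixed, so fractional powers are unambiguous. We put
\[
p=q_1q_2,\qquad U=u_1\cdots u_N,\qquad \nu_0=N+m,\qquad \nu_\infty=N-N_f-m .
\]
The parameters are generic, except that we also allow $p=1$ with $|q_1|\neq1$. For an integer vector $\br$ we denote by $|\br|$ the sum of its entries, and $\be_f$ is the standard basis of $\ZZ^{N_f}$.

\paragraph{Characters.}
A character is a finite sum $X=\sum n_ww$ of monomials in the parameters, with $n_w\in\ZZ$. We write $X^*=\sum n_ww^{-1}$ and
\[
\rk X=\sum n_w,\quad \det X=\prod w^{n_w},\quad \ch_kX=\sum n_w\frac{(\log w)^k}{k!},\quad \E[X]=\prod(1-w)^{-n_w}.
\]
We also apply $\E$ to sums $X$ of fractions $w/((1-t)(1-t'))$ with $|t|,|t'|\ne1$. Let $X^{(k)}$ be obtained by raising all variables to the power $k$. Then $\E[X]$ is the value at $y=1$ of the meromorphic continuation of $\exp\sum_{k\ge1}y^kX^{(k)}/k$. It depends only on the rational function $X$, and it takes sums to products. The double Pochhammer symbol is $(w;t,t')_\infty=\E[-w/((1-t)(1-t'))]$.

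\paragraph{Five-dimensional partition functions.}
Let $\vl=(\lambda^1,\dots,\lambda^N)$ be a tuple of Young diagrams. The weight of a box $(i,j)\in\lambda^\alpha$ is $u_\alpha q_1^{i-1}q_2^{j-1}$. Let $V$ be the sum of the weights of all boxes, and put
\begin{equation}\label{eq:S}
W=\sum_\alpha u_\alpha,\quad P=(1-q_1)(1-q_2),\quad S=W-PV,\quad T=\frac{WW^*-SS^*}{P}.
\end{equation}
In terms of arm and leg lengths one has \cite[Theorem 2.11]{NY03}
\begin{equation}\label{eq:T}
T=\sum_{\alpha,\beta}\frac{u_\alpha}{u_\beta}\Big(\sum_{s\in\lambda^\alpha}q_1^{l_{\lambda^\alpha}(s)}q_2^{-a_{\lambda^\beta}(s)-1}+\sum_{s\in\lambda^\beta}q_1^{-l_{\lambda^\beta}(s)-1}q_2^{a_{\lambda^\alpha}(s)}\Big).
\end{equation}
No monomial here equals $1$, even for $p=1$. The Nekrasov function is the product $\cZ(u,M;q_1,q_2|z)=\cZ_{cl}\cZ_{1-loop}\cZ_{inst}$, where
\begin{gather*}
\cZ_{cl}=e^{\cF(W)},\qquad
\cZ_{1-loop}=\frac{\prod_{\alpha\ne\beta}(u_\alpha/u_\beta;q_1,q_2)_\infty}{\prod_{f,\alpha}(M_fu_\alpha;q_1,q_2)_\infty},\\
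\cZ_{inst}=\sum_{\vl}z^{|\vl|}\,\E[T]\prod_{x\in V}\Big((p^{1/2}x)^m\prod_f(1-M_fx)\Big),
\end{gather*}
and
\begin{equation}\label{eq:F}
\cF(X)=\cF(X;q_1,q_2|z)=-\frac1{\epsilon_1\epsilon_2}\Big(\log z\,\ch_2X+m\ch_3X-m\frac{\epsilon_1^2+\epsilon_2^2}{24}\ch_1X\Big).
\end{equation}
The $SU(N)$ function is obtained for $\sum a_\alpha=0$, when the last term of $\cF(W)$ vanishes. For $N=2$, $N_f=0$ it is the function of \cite{BS18}, with $\Lambda^4=pz$ and the opposite sign convention for the level.

Since $\ch_1(Px)=0$, $\ch_2(Px)=\epsilon_1\epsilon_2$ and $\ch_3(Px)=\epsilon_1\epsilon_2\log(p^{1/2}x)$, the three factors combine into
\begin{equation}\label{eq:Z}
\cZ=\sum_{\vl}e^{\cF(S)}\;\E\Big[\frac{N-SS^*}{P}\Big]\prod_f\E\Big[\frac{M_fS}{P}\Big].
\end{equation}

\paragraph{Quantum tau functions.}
We adapt to rank $N$ the noncommutative Fourier series of \cite{BGM17}. Let $\mathsf a$ and $\mathsf D^{\mathbf v}$, where $\mathbf v=(\Lambda,k,\bb)\in\ZZ^N\times\ZZ\times\ZZ^{N_f}$, be mutually commuting symbols with $\mathsf D^{\mathbf v}\mathsf D^{\mathbf v'}=\mathsf D^{\mathbf v+\mathbf v'}$. They are moved past functions of the parameters by the rules
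\begin{equation}\label{eq:ops}
\begin{aligned}
\mathsf D^{\mathbf v}F(u,M;q_1,q_2|z)&=F(up^{\Lambda},Mp^{\bb};q_1,q_2|p^kz)\,\mathsf D^{\mathbf v},\\
\mathsf a\,F(u,M;q_1,q_2|z)&=F(u,M;p^{-1}q_1,pq_2|z)\,\mathsf a .
\end{aligned}
\end{equation}
In particular $p$ is central.

\begin{defn}
The quantum tau functions are the series
\begin{equation}\label{eq:tau}
\tau^{\bb}_{j,k}=\sum_{\Lambda\in\ZZ^N,\ |\Lambda|=j}\cZ(uq_1^{\Lambda},Mq_1^{\bb};q_1,q_2|q_1^kz)\,\mathsf D^{(\Lambda,k,\bb)}\mathsf a,\qquad j,k\in\ZZ,\quad \bb\in\ZZ^{N_f}.
\end{equation}
\end{defn}

We omit $\bb$ when it is the same throughout a formula. Identities between products of two tau functions are understood coefficientwise in $\mathsf D$ and $z$. We will see in Section \ref{ssec:pairs} that each coefficient is a finite sum.

\begin{thm}\label{thm:main}
Let $-N\le m\le N-N_f$.

\emph{(i)} The quantum Toda equation holds:
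\begin{equation}\label{eq:qToda}
\tau_{j,k-1}\,\tau_{j,k+1}=\tau_{j,k}^2-\rho\,\tau_{j+1,k}\,\tau_{j-1,k}.
\end{equation}
Here $\rho=1$ if $m<N-N_f$. If $m=N-N_f$, then
\begin{equation}\label{eq:zeta}
\rho=\frac{1-p\,q_1^{j+k+|\bb|}\zeta}{1-q_1^{j+k+|\bb|}\zeta},\qquad \zeta=(-p^{1/2})^m\,zU\prod_fM_f .
\end{equation}

\emph{(ii)} If $c\ge0$, $|d|\le c+1$, $c-d\le\nu_0+1$ and $c+d\le\nu_\infty+1$, then
\begin{equation}\label{eq:comm}
\tau_{j+c,k+d}\,\tau_{j,k}=p^{cd/2}\,\tau_{j,k}\,\tau_{j+c,k+d}.
\end{equation}

\emph{(iii)} Put $\tilde M_f=q_1^{b_f}M_f$. Then the following equations hold, where in each equation the flavour indices $f,g,h$ that occur are distinct:
\begin{gather}
\tau^{\bb+\be_f}_{j,k-1}\tau^{\bb}_{j,k+1}=\tau^{\bb+\be_f}_{j,k}\tau^{\bb}_{j,k}-\tau^{\bb}_{j+1,k}\tau^{\bb+\be_f}_{j-1,k},\label{eq:HM1}\\
\tilde M_f\,\tau^{\bb+\be_g}_{j,k+1}\tau^{\bb+\be_f}_{j,k}-\tilde M_g\,\tau^{\bb+\be_f}_{j,k+1}\tau^{\bb+\be_g}_{j,k}=(\tilde M_f-\tilde M_g)\,\tau^{\bb+\be_f+\be_g}_{j,k}\tau^{\bb}_{j,k+1},\label{eq:HM2}\\
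\sum_{\mathrm{cyclic}\ (f,g,h)}\tilde M_f(\tilde M_g-\tilde M_h)\,\tau^{\bb+\be_g+\be_h}_{j,k}\tau^{\bb+\be_f}_{j,k}=0.\label{eq:HM3}
\end{gather}
For $p=1$ these equations hold, with $\rho=1$, for all $m\in\ZZ$ and $N_f\ge0$.
\end{thm}

Now let $N_f=0$, $q_1=q_2^{-1}=q$ and $\sum a_\alpha=0$. The set $\mathcal Q_j=\{\Lambda-\frac jN(1,\dots,1):\Lambda\in\ZZ^N,\ |\Lambda|=j\}$ is a coset of the root lattice of $SU(N)$ and depends only on $j$ modulo $N$. For $s=(s_1,\dots,s_N)$ with $\sum\log s_\alpha=0$ put
\begin{equation}\label{eq:cT}
\cT_j(z)=\sum_{\Lambda\in\mathcal Q_j}s^\Lambda\cZ(uq^\Lambda;q,q^{-1}|z).
\end{equation}

\begin{thm}\label{thm:BGM}
Let $|q|\ne1$ and $u_\alpha/u_\beta\notin q^{\ZZ}$ for $\alpha\ne\beta$. For all $N\geq1$ and $m\in\ZZ$ the formal series \eqref{eq:cT} satisfy \eqref{eq:Toda}. They converge absolutely for all $z\neq0$ if $|m|<N$, and for small $|z|\neq0$ if $|m|=N$. In these cases \eqref{eq:Toda} is an identity of analytic functions of $\log z$.
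\end{thm}

\section{From the resolution to the orbifold}\label{sec:orb}

\subsection{Bilinear sums}\label{ssec:pairs}

Define $t_i=e^{\eta_i}$ by $q_1=t_1^2$, $q_2=t_2/t_1$. Then $t_1t_2=p$ and $(p^{-1}q_1,pq_2)=(t_1/t_2,t_2^2)$. Fix a \emph{sector} $\sigma\in(\ZZ/2\ZZ)^N$. For a \emph{type} $(c,d,\bl)\in\ZZ\times\ZZ\times\ZZ^{N_f}$ put
\begin{equation}\label{eq:hZ}
\hZ_{c,d,\bl}=\sum_{\substack{\br\in\ZZ^N,\ |\br|=c\\ \br\equiv\sigma\bmod2}}
\cZ(ut_1^{\br},Mt_1^{\bl};t_1^2,t_2/t_1|t_1^dz)\;\cZ(ut_2^{\br},Mt_2^{\bl};t_1/t_2,t_2^2|t_2^dz).
\end{equation}
Multiply the terms of two tau functions labelled by $\Lambda$ and $\Lambda'$. By \eqref{eq:ops}, the first arguments of the two Nekrasov functions are $ut_1^{\Lambda+\Lambda'}t_1^{\Lambda-\Lambda'}$ and $ut_1^{\Lambda+\Lambda'}t_2^{\Lambda-\Lambda'}$, and similarly for $M$ and $z$. Therefore
\begin{equation}\label{eq:product}
\tau^{\bb}_{j,k}\tau^{\bb'}_{j',k'}=\sum_{|\Sigma|=j+j'}\hZ_{j-j',\,k-k',\,\bb-\bb'}\big(ut_1^{\Sigma},Mt_1^{\bb+\bb'}\big|t_1^{k+k'}z\big)\,\mathsf D^{(\Sigma,k+k',\bb+\bb')}\mathsf a^2,
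\end{equation}
where the term labelled by $\Sigma\in\ZZ^N$ is taken in the sector $\Sigma\bmod 2$. Thus we need linear relations among the sums \eqref{eq:hZ} that hold in every sector.

\paragraph{Pairs of characters.}
Put $P_1=(1-t_1^2)(1-t_2/t_1)$, $P_2=(1-t_1/t_2)(1-t_2^2)$ and $[n]=(t_1^n-t_2^n)/(t_1-t_2)$. For $n\geq 0$ the character $[n]$ is a sum of $n$ monomials, $\det[n]=p^{n(n-1)/2}$, and $[-n]=-p^{-n}[n]$.

By a \emph{pair} we mean a pair $\bS=(S_1,S_2)$ of characters in $t_1,t_2,u$ such that $t_1-t_2$ divides $S_1-S_2$. We associate with it
\begin{equation}\label{eq:XH}
X_n=\frac{t_1^nS_1-t_2^nS_2}{t_1-t_2}=t_2^nX_0+[n]S_1,\qquad H_l=\frac{t_1^lS_1}{P_1}+\frac{t_2^lS_2}{P_2},
\end{equation}
and the two factors
\begin{align*}
\Omega(\bS)&=\E\Big[\frac{N-S_1S_1^*}{P_1}+\frac{N-S_2S_2^*}{P_2}\Big],\\
\Phi_{d,\bl}(\bS)&=\exp\Big(\cF(S_1;t_1^2,t_2/t_1|t_1^dz)+\cF(S_2;t_1/t_2,t_2^2|t_2^dz)\Big)\prod_f\E[M_fH_{l_f}].
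\end{align*}
Note that $\Phi_{d,\bl}(\bS+\bS')=\Phi_{d,\bl}(\bS)\Phi_{d,\bl}(\bS')$. We call $\rk X_0$ the \emph{flux} of $\bS$.

Substitute \eqref{eq:Z} into \eqref{eq:hZ}. A term is labelled by $\br$ and two tuples $\vec\mu_1,\vec\mu_2$. It equals $\Omega(\bS)\Phi_{d,\bl}(\bS)$, where $S_1,S_2$ are the characters \eqref{eq:S} of the two factors. This pair has flux $|\br|$. By \eqref{eq:F} the term is proportional to $z^{\Delta-\sum a_\alpha^2/(4\eta_1\eta_2)}$ with
\begin{equation}\label{eq:deg}
\Delta=\tfrac14\sum_\alpha r_\alpha^2+|\vec\mu_1|+|\vec\mu_2|.
\end{equation}
So only finitely many terms contain a given power of $z$. In all sums below we call the number $\Delta$, defined by the power of $z$ in this way, the \emph{degree} of a term.

\begin{lemma}\label{lem:Phi}
Put $\mathsf L=\det(p^{1/2}X_0)$. For any pair,
\begin{equation}\label{eq:shift}
\Phi_{d,\bl}=\mathsf L^{d/2}\Phi_{0,\bl},\qquad \Phi_{d,\bl-2\be_f}=\E[M_fX_{l_f-1}]\,\Phi_{d,\bl}.
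\end{equation}
For a monomial $x$, the pair $\bC_n(x)$ with components $x\,t_i^{-n}(t_i^{-1}-t_i)$ has flux $-2$, and
\begin{equation}\label{eq:g}
g_n(x):=\Phi_{d,\bl}(\bC_n(x))=z^np^{dn-mn^2/2}\,x^{mn-d}\prod_f\E\big[M_f\,x\,[l_f-n]\big].
\end{equation}
\end{lemma}

\begin{proof}
In the two factors the product $\epsilon_1\epsilon_2$ of \eqref{eq:F} becomes $2\eta_1(\eta_2-\eta_1)$ and $2\eta_2(\eta_1-\eta_2)$. So the coefficient of $d$ in $\log\Phi_{d,\bl}$ is $\ch_2(S_1-S_2)/(2(\eta_1-\eta_2))$. This equals $\frac12\log\mathsf L$, because $\ch_2((t_1-t_2)w)=(\eta_1-\eta_2)\log(p^{1/2}w)$. The second formula in \eqref{eq:shift} follows from $H_{l-2}-H_l=X_{l-1}$.

For $\bC_n(x)$ we have $X_0=x([-n-1]-[1-n])$ and $H_l=x[l-n]$. With $\chi_i=\log x-n\eta_i$, its $i$-th component has $\ch_1=-2\eta_i$, $\ch_2=-2\eta_i\chi_i$ and $\ch_3=-\eta_i\chi_i^2-\eta_i^3/3$. In the $i$-th factor $\epsilon_1^2+\epsilon_2^2$ becomes $4\eta_i^2+(\eta_1-\eta_2)^2$. Hence the sum of the two values of $\cF$ is
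\[
\frac{F(\eta_1)-F(\eta_2)}{\eta_2-\eta_1},\qquad F(\eta)=(\log z+d\eta)(\log x-n\eta)+\frac m2(\log x-n\eta)^2 .
\]
This equals $n\log z+(mn-d)\log x+(dn-mn^2/2)\log p$.
\end{proof}

\subsection{Orbifold sums}

In the rest of this section and in Section \ref{ssec:hecke}, the weights of boxes of $\vl$ and the characters \eqref{eq:S} are formed with $t_1,t_2$ in place of $q_1,q_2$. Declare $t_1,t_2$ to be odd and $u_\alpha$ to have parity $\sigma_\alpha$. Then every monomial, and so every box, has a parity. Let $X^{[n]}$ be the part of $X$ of parity $n\bmod2$.

\begin{defn}
For $n\ge0$ let $\bS^{(n)}(\vl)$ be the pair with components
\begin{equation}\label{eq:Sn}
S_i=t_i^{-n}S^{[n]}+t_i^{-n-1}S^{[n+1]},\qquad i=1,2 .
\end{equation}
The orbifold sum $\hZ^{(n)}_{c,d,\bl}$ is the sum of $\Omega(\bS)\Phi_{d,\bl}(\bS)$ over all $\vl$ such that $\bS=\bS^{(n)}(\vl)$ has flux $c$.
\end{defn}

Adding a box of weight $x$ changes $S$ by $(t_1+t_2)x-(1+p)x$. By \eqref{eq:Sn} it changes $\bS^{(n)}$ by
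\begin{equation}\label{eq:box}
\bC_{n+1}(px)\quad\text{if $x$ has parity }n,\qquad\qquad -\bC_n(x)\quad\text{if $x$ has parity }n+1 .
\end{equation}
If $\bS^{(n)}(\vl)$ has flux $c$, then $\rk S_1=N$ and $\det S_1=Ut_1^c$. Indeed, this holds for empty diagrams and is preserved by \eqref{eq:box}. So \eqref{eq:Sn} and \eqref{eq:XH} give
\begin{equation}\label{eq:Xn}
X_n=-p^{-1}S^{[n+1]},\qquad \rk X_n=c+nN,\qquad \det X_n=U^np^{nc+Nn(n-1)/2}\det X_0 .
\end{equation}

\begin{lemma}\label{lem:Omega}
We have $\Omega(\bS^{(n)}(\vl))=\Omega_0\,\E[T^{[0]}]$, where $\Omega_0$ is finite and depends neither on $n$ nor on $\vl$.
\end{lemma}

\begin{proof}
Put $A=S^{[n]}$, $B=S^{[n+1]}$ and $\Pi=(1-t_1^2)(1-t_2^2)$. Then $S_iS_i^*=AA^*+BB^*+t_iAB^*+t_i^{-1}A^*B$, and
\[
\frac1{P_1}+\frac1{P_2}=\frac{1+p}{\Pi},\qquad \frac{t_1^{\pm1}}{P_1}+\frac{t_2^{\pm1}}{P_2}=\frac{t_1+t_2}{\Pi}.
\]
These are the even and the odd parts of $1/P=(1+t_1)(1+t_2)/\Pi$. Hence $\sum_i(N-S_iS_i^*)/P_i$ is the even part of $(N-SS^*)/P=T+(N-WW^*)/P$. The last fraction contributes a product of Pochhammer symbols whose arguments contain $u_\alpha/u_\beta$, $\alpha\neq\beta$. This product is $\Omega_0$.
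\end{proof}

Recall the following facts \cite[Sec.~2.7]{JK81}. Removing dominoes from the rim of a Young diagram $\lambda$ as long as possible, one arrives at a uniquely determined staircase $(R,R-1,\dots,1)$, $R\ge0$, called the $2$-core. Let $\wt\lambda$ be the number of removed dominoes. The number of diagrams with a given $2$-core and $\wt\lambda=w$ equals the number of pairs of diagrams of total size $w$.

\begin{prop}\label{prop:limit}
All terms of $\hZ^{(n)}_{c,d,\bl}$ have nonnegative degree, and finitely many have degree at most any given $\Delta_0\geq0$. If $n\ge2\Delta_0+2\sqrt{\Delta_0}$, these terms coincide with the terms of $\hZ_{c,d,\bl}$ of degree at most $\Delta_0$.
\end{prop}

\begin{proof}
The pair, its flux and its degree are sums of contributions of the diagrams $\lambda^\alpha$. Consider one diagram $\lambda=\lambda^\alpha$, and let $r$ and $\Delta$ be its contributions to the flux and the degree.

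The empty diagram gives the pair $(u_\alpha t_1^{r_0},u_\alpha t_2^{r_0})$, where $r_0\in\{-n,-n-1\}$ and $r_0\equiv\sigma_\alpha$. Let $\lambda$ have $v$ boxes of parity $n$ and $v'$ boxes of parity $n+1$. By \eqref{eq:box} and Lemma \ref{lem:Phi},
\[
r=r_0-2(v-v'),\qquad \Delta=r_0^2/4+(n+1)v-nv'.
\]
For both values of $r_0$ this gives $\Delta-r^2/4=v_+-(v_+-v_-)^2$, where $v_+$ is the number of boxes with $i+j$ even and $v_-$ is the number of the other boxes. For the staircase of size $R$ we have $v_+=\lceil R/2\rceil^2$ and $v_+-v_-=(-1)^{R+1}\lceil R/2\rceil$. The last expression takes each integer value exactly once. A domino contains one box of each parity. Hence $r\in\sigma_\alpha+2\ZZ$ and the $2$-core determine each other, and
\[
\Delta=r^2/4+\wt\lambda .
\]
This proves the first assertion.

Now fix $r\equiv\sigma_\alpha$ and $w\geq0$ with $r^2/4+w\le\Delta_0$, and put $R=n+r\ge2w$. The staircase of size $R$ has $S^{[n]}=u_\alpha[R+1]$ and $S^{[n+1]}=-pu_\alpha[R]$. Its pair is $(u_\alpha t_1^r,u_\alpha t_2^r)$, so it is the $2$-core corresponding to $r$.

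Take diagrams $\mu_1,\mu_2$ of total size $w$. Lengthen each column of the staircase by twice the corresponding column of $\mu_1$, and each row by twice the corresponding row of $\mu_2$. The boxes added to columns satisfy $j\le w<i$, and those added to rows satisfy $i\le w<j$. So we get a Young diagram, and it determines $\mu_1,\mu_2$. It has the given $r$ and $\wt\lambda=w$. By the count recalled above, every diagram with these invariants arises in this way.

A box $(i,j)\in\mu_1$ corresponds to a domino with weights $t_1^ny$ and $t_1^{n+1}y$, where $y=u_\alpha t_1^r(t_1^2)^{i-1}(t_2/t_1)^{j-1}$ is even. By \eqref{eq:box} this domino changes the pair by
\[
\bC_{n+1}(pt_1^ny)-\bC_n(t_1^{n+1}y)=(-P_1y,\,0).
\]
In the same way a box $(i,j)\in\mu_2$ contributes $(0,-P_2y)$ with $y=u_\alpha t_2^r(t_1/t_2)^{i-1}(t_2^2)^{j-1}$. Summing over $\alpha$, we see that $\bS^{(n)}(\vl)$ is the pair of the term $(\br,\vec\mu_1,\vec\mu_2)$ of \eqref{eq:hZ}. By \eqref{eq:deg}, each term of degree at most $\Delta_0$ occurs exactly once.
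\end{proof}

\subsection{Wall-crossing}\label{ssec:wall}

\paragraph{Strings.}
Fix $n\ge0$. A \emph{string} is the set of all tuples $\vl$ having the same boxes of parity $n$ as a given tuple. Adjacent boxes have opposite parity. So adding or removing a box of parity $n+1$ does not affect whether another box of this parity is addable or removable. Hence a string has a smallest element $\vl_\varnothing$, which has no removable boxes of parity $n+1$. Its elements are $\vl_J=\vl_\varnothing\cup J$, where $J$ runs over the subsets of the set $\Xi$ of addable boxes of $\vl_\varnothing$ of parity $n+1$.

Let $K=|\Xi|$. Denote the weight of $i\in\Xi$ by $\xi_i$, and put $\xi_J=\sum_{j\in J}\xi_j$ and $I=\Xi\setminus J$. For any tuple, $S$ is the sum of the weights of the addable boxes minus $p$ times the sum of the weights of the removable boxes. Therefore
\begin{equation}\label{eq:Sodd}
S^{[n+1]}(\vl_J)=\xi_I-p\,\xi_J .
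\end{equation}
Substituting $S=S_\varnothing-P\xi_J$ into \eqref{eq:S}, we get $T=T_\varnothing+\xi_JS_\varnothing^*+p^{-1}\xi_J^*S_\varnothing-P^*\xi_J\xi_J^*$. The even part of this is $T_\varnothing^{[0]}+\xi_J\xi_I^*+p^{-1}\xi_I\xi_J^*$. By Lemma \ref{lem:Omega}, the factor $\Omega$ of $\vl_J$ in any orbifold sum equals $\Omega_\varnothing\,\omega(J,I)$, where $\Omega_\varnothing$ depends only on the string and
\begin{equation}\label{eq:omega}
\omega(J,I)=\prod_{j\in J,\ i\in I}\frac1{(1-\xi_j/\xi_i)(1-p^{-1}\xi_i/\xi_j)} .
\end{equation}

Put $\bS^\bullet=\bS^{(n)}(\vl_\Xi)$. By \eqref{eq:Xn} and \eqref{eq:Sodd}, $X_n(\bS^\bullet)=\xi_\Xi$ and the flux of $\bS^\bullet$ is $K-nN$. We claim that
\begin{equation}\label{eq:two}
\bS^{(n)}(\vl_J)=\bS^\bullet+\sum_{i\in I}\bC_n(\xi_i),\qquad \bS^{(n-1)}(\vl_J)=\bS^\bullet+\sum_{j\in J}\bC_n(p\xi_j),
\end{equation}
the second formula being for $n\ge1$. The first formula follows from \eqref{eq:box}. By \eqref{eq:Sn} and \eqref{eq:Sodd} we have $\bS^{(n)}(\vl_\varnothing)-\bS^{(n-1)}(\vl_\varnothing)=\sum_{i\in\Xi}\bC_n(\xi_i)$. So $\bS^{(n-1)}(\vl_\varnothing)=\bS^\bullet$, and the second formula also follows from \eqref{eq:box}.

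For a function $g$ define
\[
\G^+_\kappa[g]=\sum_{|I|=\kappa}\omega(\Xi\setminus I,I)\prod_{i\in I}g(\xi_i),\qquad
\G^-_\kappa[g]=\sum_{|J|=\kappa}\omega(J,\Xi\setminus J)\prod_{j\in J}g(p\xi_j).
\]
Both sums are zero unless $\kappa\in\{0,\dots,K\}$. By \eqref{eq:two}, the contributions of the string to $\hZ^{(n)}_{c,d,\bl}$ and to $\hZ^{(n-1)}_{c,d,\bl}$ are respectively
\begin{equation}\label{eq:contr}
\Omega_\varnothing\Phi_{d,\bl}(\bS^\bullet)\,\G^+_\kappa[g_n]\quad\text{and}\quad\Omega_\varnothing\Phi_{d,\bl}(\bS^\bullet)\,\G^-_\kappa[g_n],\qquad\text{where } K-2\kappa=c+nN .
\end{equation}
All terms in these two expressions have the same degree.

The next lemma belongs to the family of identities of Kajihara and Noumi \cite{KN03}, whose relation to wall-crossing is explained in \cite{OS24}. We need the exact range of exponents and the first correction term, so we give a proof.

\begin{lemma}\label{lem:flop}
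Let $0\le\kappa\le K$. Let $g$ be a Laurent polynomial whose exponents lie between $-(K-2\kappa+1)$ and $K-2\kappa+2$, and let $\gamma$ be its coefficient of $x^{K-2\kappa+2}$. Then
\begin{equation}\label{eq:flop}
\G^+_\kappa[g]-\G^-_\kappa[g]=(1-p^{-1})\,\gamma\prod_{i\in\Xi}(-p\xi_i)\cdot\G^+_{\kappa-1}\big[p^{-1}x^{-2}g\big].
\end{equation}
For $p=1$ we have $\G^+_\kappa[g]=\G^-_\kappa[g]$ for every function $g$.
\end{lemma}

\begin{proof}
For $p=1$ we have $\omega(J,I)=\omega(I,J)$, which gives the last assertion. The case $\kappa=0$ is trivial. Let $p\ne1$ and $\kappa\geq1$. For a Laurent polynomial $\psi=\sum_{e=1-K}^K\psi_ex^e$ consider
\[
Q(x)=\frac{\psi(x)}{\prod_{i\in\Xi}(1-\xi_i/x)(1-p^{-1}x/\xi_i)}.
\]
The residues of $Q\,dx/x$ at the points $\xi_i$ add up to $\G_1^+[\psi]/(1-p^{-1})$. Those at the points $p\xi_i$ add up to $-\G_1^-[\psi]/(1-p^{-1})$. The total is $Q(\infty)-Q(0)$, and $Q(0)=0$. Thus
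\begin{equation}\label{eq:one}
\G_1^+[\psi]-\G_1^-[\psi]=(1-p^{-1})\,\psi_K\prod_i(-p\xi_i).
\end{equation}

Put $D_\kappa=\prod_{a\ne b}(1-x_a/x_b)(1-p^{-1}x_a/x_b)$, where $1\le a,b\le\kappa$. Apply the linear functional $\G_1^\pm$ in each variable to $D_\kappa\prod_ag(x_a)$. Terms with repeated points vanish. In the other terms $D_\kappa$ cancels the factors of \eqref{eq:omega} that involve two chosen points. So the result is $\kappa!\,\G_\kappa^\pm[g]$. Now write
\[
(\G_1^+)^{\otimes\kappa}-(\G_1^-)^{\otimes\kappa}=\sum_{a=1}^\kappa(\G_1^+)^{\otimes(a-1)}\otimes(\G_1^+-\G_1^-)\otimes(\G_1^-)^{\otimes(\kappa-a)} .
\]
The exponents of $x_a$ in $D_\kappa$ are at most $2(\kappa-1)$ in absolute value, so \eqref{eq:one} applies in the variable $x_a$. The coefficient of $x_a^K$ in $D_\kappa\prod_b g(x_b)$ is $\gamma D_{\kappa-1}\prod_{b\ne a}p^{-1}x_b^{-2}g(x_b)$. Its exponents in each remaining variable lie between $1-K$ and $K-4$, and there $\G_1^+=\G_1^-$ by \eqref{eq:one}. Hence each of the $\kappa$ summands gives $(\kappa-1)!$ times the right side of \eqref{eq:flop}.
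\end{proof}

\begin{defn}
A type $(c,d,\bl)$ is admissible if $l_f\le1$ for all $f$ and
\[
d-c\le\nu_0+1,\qquad -d-c-|\bl|\le\nu_\infty+1 .
\]
\end{defn}

\begin{prop}\label{prop:wall}
\emph{(a)} If $\nu_0,\nu_\infty\ge0$ and $(c,d,\bl)$ is admissible, then $\hZ_{c,d,\bl}=\hZ^{(n)}_{c,d,\bl}$ for all $n\ge0$. For $p=1$ this holds for all $m$, $N_f$ and all types.

\emph{(b)} If $\nu_0\ge0$ and $\nu_\infty=0$, then, with $\zeta$ as in \eqref{eq:zeta},
\[
\hZ_{0,-2,0}=\hZ^{(0)}_{0,-2,0}+(p-1)\frac{\zeta}{1-\zeta}\,\hZ_{2,0,0}.
\]
\end{prop}

\begin{proof}
(a) Let $n\ge1$. Since $l_f\le n$, the factor $\E[M_fx[l_f-n]]$ in \eqref{eq:g} is a polynomial in $x$ of degree $n-l_f$. So $g_n$ is a Laurent polynomial with exponents between $mn-d$ and $(m+N_f)n-d-|\bl|$. These exponents are at most $c+nN+1=K-2\kappa+1$ in absolute value as soon as
\[
d-c\le n\nu_0+1,\qquad -d-c-|\bl|\le n\nu_\infty+1 .
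\]
Both inequalities follow from admissibility. By Lemma \ref{lem:flop} with $\gamma=0$, the two contributions \eqref{eq:contr} agree for every string. For $p=1$ they agree without any condition. Thus $\hZ^{(n)}_{c,d,\bl}=\hZ^{(n-1)}_{c,d,\bl}$, and Proposition \ref{prop:limit} finishes the proof.

(b) Now $K=2\kappa+nN$ and $\bS^\bullet$ has flux $2\kappa$. The exponents of $g_n$ lie between $mn+2$ and $nN+2$, so Lemma \ref{lem:flop} applies. From \eqref{eq:g}, \eqref{eq:Xn} and \eqref{eq:shift} we get
\begin{gather*}
\gamma=z^np^{-2n-mn^2/2-N_fn(n+1)/2}\prod_f(-M_f)^n,\qquad p^{-1}x^{-2}g_n\big|_{d=-2}=p^{-2n-1}g_n\big|_{d=0},\\
\Phi_{-2,0}(\bS^\bullet)\prod_i(-p\xi_i)=(-p)^{2\kappa+nN}\,U^np^{2\kappa n+Nn(n-1)/2}\,p^{-\kappa}\,\Phi_{0,0}(\bS^\bullet).
\end{gather*}
The factor $p^{-2n-1}$ enters $\G^+_{\kappa-1}$ to the power $\kappa-1$. Since $m+N_f=N$, the total power of $p$ is $1+mn/2$ and the total sign is $(-1)^{mn}$. So the difference of the two contributions \eqref{eq:contr} is
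\[
(p-1)\zeta^n\,\Omega_\varnothing\Phi_{0,0}(\bS^\bullet)\,\G^+_{\kappa-1}\big[g_n|_{d=0}\big].
\]
Summing over strings gives $\hZ^{(n)}_{0,-2,0}-\hZ^{(n-1)}_{0,-2,0}=(p-1)\zeta^n\hZ^{(n)}_{2,0,0}$. The type $(2,0,0)$ is admissible, so $\hZ^{(n)}_{2,0,0}=\hZ_{2,0,0}$. It remains to sum over $n\ge1$ and use Proposition \ref{prop:limit}.
\end{proof}

\section{From blowup relations to Toda equations}\label{sec:rel}

\subsection{$\mathbb{C}^2/\ZZ_2$ blowup relations}\label{ssec:hecke}

Let $\bl\in\{-1,0,1\}^{N_f}$ and $F_\pm=\{f:l_f=\pm1\}$. For $f\in F_\pm$ put $\pi_f=\prod_{f'\in F_\pm\setminus\{f\}}(1-M_{f'}/M_f)$. Let $c,d,e$ be integers such that the four numbers
\[
o_1=e+c+2,\qquad o_2=|F_+|-e,\qquad o_3=e+d,\qquad o_4=|F_-|-e-d-c
\]
are nonnegative.

\begin{thm}\label{thm:blowup}
Consider the relation
\begin{multline}\label{eq:blowup}
\sum_{f\in F_+}\frac{M_f^{-e}}{\pi_f}\,\hZ_{c+2,d,\bl-2\be_f}
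+\sum_{f\in F_-}\frac{(p/M_f)^{e+d}(-p^{1/2}/M_f)^c}{\pi_f}\,\hZ_{c,d-2,\bl+2\be_f}\\
+\frac{\delta_{o_2,0}}{\prod_{f\in F_+}(-M_f)}\,\hZ_{c+2,d,\bl}
+\frac{\delta_{o_4,0}\,(-p^{-1/2})^c}{\prod_{f\in F_-}(-M_f/p)}\,\hZ_{c,d-2,\bl}\\
=\delta_{o_1,0}\,(-p^{1/2})^{c+2}\,\hZ_{c+2,d-2,\bl}+\delta_{o_3,0}\,\hZ_{c,d,\bl}.
\end{multline}
With $\hZ^{(0)}$ in place of $\hZ$ it holds in every sector, for all $m$ and $N_f$. It holds as written if $p=1$, or if $-N\le m\le N-N_f$ and all types that occur with nonzero coefficient are admissible.
\end{thm}

\begin{proof}
By Proposition \ref{prop:wall}(a) it suffices to prove the first assertion. We prove it for the contribution of one string, with $n=0$. By \eqref{eq:Xn} and \eqref{eq:Sodd}, the pair $\bS^{(0)}(\vl_J)$ has $X_0=\xi_J-p^{-1}\xi_I$ and flux $|J|-|I|$. Let $\mathsf w_{d,\bl}(J)$ be the value of $\Omega\Phi_{d,\bl}$ on this pair. Define
\begin{align*}
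Q_+(J;x)&=\varphi_+(x)\,\frac{\prod_{i\in I}(1-p^{-1}\xi_i/x)}{\prod_{j\in J}(1-\xi_j/x)},&
\varphi_+(x)&=\frac{x^e}{\prod_{f\in F_+}(1-M_fx)},\\
Q_-(J;x)&=\varphi_-(x)\,\frac{\prod_{j\in J}(1-p^{-1}x/\xi_j)}{\prod_{i\in I}(1-x/\xi_i)},&
\varphi_-(x)&=\frac{x^{e+d}}{\prod_{f\in F_-}(1-p^{-1}M_fx)}.
\end{align*}
Formula \eqref{eq:g} gives $g_0=\varphi_+/\varphi_-$.

Let $\Xi=J'\sqcup\{b\}\sqcup I'$. By \eqref{eq:two}, removing the box $b$ from $\vl_{J'\cup b}$ multiplies $\Phi_{d,\bl}$ by $g_0(\xi_b)$. It follows that
\[
\mathsf w_{d,\bl}(J'\cup b)\Res_{x=\xi_b}Q_+(J'\cup b;x)\frac{dx}x=-\mathsf w_{d,\bl}(J')\Res_{x=\xi_b}Q_-(J';x)\frac{dx}x .
\]
Indeed, by \eqref{eq:omega} both sides are equal to
\[
\frac{\Omega_\varnothing\,\omega(J',I')\,\varphi_+(\xi_b)\,\Phi_{d,\bl}(\bS^{(0)}(\vl_{J'\cup b}))}{\prod_{j\in J'}(1-\xi_j/\xi_b)\prod_{i\in I'}(1-\xi_b/\xi_i)} .
\]
Summing over all such decompositions with $|J'|-|I'|=c+1$, we obtain
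\begin{equation}\label{eq:hecke}
\sum_{|J|-|I|=c+2}\mathsf w_{d,\bl}(J)\sum_{j\in J}\Res_{x=\xi_j}Q_+\frac{dx}x\;+\sum_{|J|-|I|=c}\mathsf w_{d,\bl}(J)\sum_{i\in I}\Res_{x=\xi_i}Q_-\frac{dx}x=0 .
\end{equation}
We evaluate the inner sums by the residue theorem.

In the first sum $Q_+=\varphi_+\E[X_0/x]$. This function vanishes to order $o_1$ at $0$ and to order $o_2$ at $\infty$, and its other poles are $1/M_f$, $f\in F_+$. The inner sum is $Q_+(\infty)-Q_+(0)$ minus the residues at these poles. Since $\det X_0=p^{-(c+2)/2}\mathsf L$, it equals
\[
\frac{\delta_{o_2,0}}{\prod_{f\in F_+}(-M_f)}-\delta_{o_1,0}(-p^{1/2})^{c+2}\mathsf L^{-1}+\sum_{f\in F_+}\frac{M_f^{-e}}{\pi_f}\,\E[M_fX_0].
\]
In the second sum $Q_-=\varphi_-\cdot(-p^{-1/2}x)^c\,\mathsf L^{-1}\E[-pX_0/x]$. This function vanishes to order $o_3$ at $0$ and to order $o_4$ at $\infty$, and its other poles are $p/M_f$, $f\in F_-$. The inner sum equals
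\[
\frac{\delta_{o_4,0}(-p^{-1/2})^c\,\mathsf L^{-1}}{\prod_{f\in F_-}(-M_f/p)}-\delta_{o_3,0}+\sum_{f\in F_-}\frac{(p/M_f)^{e+d}(-p^{1/2}/M_f)^c}{\pi_f}\,\mathsf L^{-1}\E[-M_fX_0].
\]
By \eqref{eq:shift}, multiplying $\mathsf w_{d,\bl}$ by $\mathsf L^{-1}$ replaces $d$ with $d-2$. For $f\in F_\pm$, multiplying it by $\E[\pm M_fX_0]$ replaces $\bl$ with $\bl\mp2\be_f$. So \eqref{eq:hecke} is the required relation.
\end{proof}

The commutation relations come from the symmetry $I\leftrightarrow J$ of a string.

\begin{prop}\label{prop:reflect}
If $c\geq0$ and $|d|\le c+1$, then $\hZ^{(0)}_{c,d,0}=p^{cd/2}\,\hZ^{(0)}_{-c,-d,0}$.
\end{prop}

\begin{proof}
Take a string with $n=0$, and let $K-2\kappa=c$. For the type $(c,d,0)$ we have $g_0=x^{-d}$. The pair $\bS^\bullet$ has $\mathsf L=p^{K/2}\prod_i\xi_i$. By \eqref{eq:contr} and \eqref{eq:shift}, the contributions of the string to the two sums are, up to a common factor, $\mathsf L^{d/2}\G_\kappa^+[x^{-d}]$ and $\mathsf L^{-d/2}\G^+_{K-\kappa}[x^d]$. Lemma \ref{lem:flop} with $\gamma=0$, followed by passage to complementary subsets, gives
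\[
\G_\kappa^+[x^{-d}]=\G_\kappa^-[x^{-d}]=p^{-\kappa d}\Big(\prod_i\xi_i\Big)^{-d}\G^+_{K-\kappa}[x^d]=p^{cd/2}\,\mathsf L^{-d}\,\G^+_{K-\kappa}[x^d].\qedhere
\]
\end{proof}

\subsection{Equations on the tau functions}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In each equation of the theorem all products have the same $j+j'$, $k+k'$ and $\bb+\bb'$. By \eqref{eq:product} it is enough to prove the corresponding relation on $\hZ$ in every sector.

(i) Take $c=d=e=0$ and $\bl=0$ in Theorem \ref{thm:blowup}. Then $(o_1,o_2,o_3,o_4)=(2,0,0,0)$, and
\[
\hZ^{(0)}_{0,-2,0}=\hZ^{(0)}_{0,0,0}-\hZ^{(0)}_{2,0,0}.
\]
The types $(0,0,0)$ and $(2,0,0)$ are admissible, and $(0,-2,0)$ is admissible when $\nu_\infty\ge1$. So Proposition \ref{prop:wall} gives
\begin{equation}\label{eq:hToda}
\hZ_{0,-2,0}=\hZ_{0,0,0}-\hZ_{2,0,0}\cdot\begin{cases}1,&\nu_\infty\ge1,\\ (1-p\zeta)/(1-\zeta),&\nu_\infty=0.\end{cases}
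\end{equation}
The substitution of parameters in \eqref{eq:product} multiplies $\zeta$ by $t_1^{2j+2k+2|\bb|}=q_1^{j+k+|\bb|}$. This proves \eqref{eq:qToda}.

(ii) The type $(c,d,0)$ is admissible because $|d|\le c+1$. The type $(-c,-d,0)$ is admissible by the other two inequalities. Apply Propositions \ref{prop:reflect} and \ref{prop:wall}(a).

(iii) We use Theorem \ref{thm:blowup} with $F_-=\varnothing$ and the following data:
\[
\begin{array}{c|c|c}
F_+&(c,d,e)&(o_1,o_2,o_3,o_4)\\\hline
\{f\}&(0,0,0)&(2,1,0,0)\\
\{f,g\}&(-2,1,0)&(0,2,1,1)\\
\{f,g,h\}&(-2,0,1)&(1,2,1,1)
\end{array}
\]
After clearing denominators, the three relations read
\begin{gather*}
\hZ_{2,0,-\be_f}+\hZ_{0,-2,\be_f}=\hZ_{0,0,\be_f},\\
M_f\hZ_{0,1,\be_g-\be_f}-M_g\hZ_{0,1,\be_f-\be_g}=(M_f-M_g)\hZ_{0,-1,\be_f+\be_g},\\
\sum_{\mathrm{cyclic}\ (f,g,h)}M_f(M_g-M_h)\hZ_{0,0,\be_g+\be_h-\be_f}=0 .
\end{gather*}
Every type here satisfies $d-c\le1$ and $-d-c-|\bl|\le1$, so it is admissible. The substitution in \eqref{eq:product} turns each mass in the coefficients into $t_1\tilde M_f$, and the common power of $t_1$ cancels. We obtain \eqref{eq:HM1}--\eqref{eq:HM3}.

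For $p=1$, Proposition \ref{prop:wall}(a) needs no assumption on $m$, $N_f$ or the type. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BGM}]
For $p=1$ the symbols $\mathsf D^{\mathbf v}$ and $\mathsf a$ are central, and we may replace them with $s^\Lambda$ and $1$. Let $N_f=0$ and $\ch_1W=0$. Multiplying all $u_\alpha$ by $e^\beta$ does not change $\cZ_{1-loop}$, and acts on $\cZ_{inst}$ as $z\mapsto e^{m\beta}z$. With $\epsilon=\log q$, formula \eqref{eq:F} gives
\[
\cF(e^\beta W|z)-\cF(W|e^{m\beta}z)=\frac{N\beta^2}{2\epsilon^2}\log z+\frac{mN\beta^3}{6\epsilon^2}-\frac{mN\beta}{12}.
\]
For $\beta=j\epsilon/N$ the right side is $\log\phi_j(z)$. Applying this to each term of \eqref{eq:cT}, we see that the series \eqref{eq:tau} and \eqref{eq:cT} are related by \eqref{eq:gauge}. By Theorem \ref{thm:main} the former satisfy \eqref{eq:Q}, so the latter satisfy \eqref{eq:Toda} for generic $u$. The identity for each coefficient extends by continuity to all $u$ with $u_\alpha/u_\beta\notin q^\ZZ$.

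Absolute convergence is proved in Appendix \ref{sec:conv}. It allows us to multiply the series and regroup their terms, so the formal identity is also an analytic one.
\end{proof}

\begin{Remark}
Let $N=2$ and $m=N_f=0$. The shift $\br\mapsto\br+(1,1)$ identifies $\hZ_{2,0,0}$ with $z^{1/2}\hZ_{0,0,0}$ taken in the sector $\sigma+(1,1)$. After summation over sectors, \eqref{eq:hToda} becomes $\hZ_{0,-2,0}=(1-z^{1/2})\hZ_{0,0,0}$. This is one of the relations proved in \cite{S20}, where the instanton parameter is our $pz$. For $p=1$ it gives the theorem of \cite{BS18}.
\end{Remark}

\section{Discussion}\label{sec:disc}

\paragraph{Range of levels.}
For $p\neq1$ the inequalities $-N\le m\le N-N_f$ make the degree condition of Lemma \ref{lem:flop} hold on all walls at once. The factor \eqref{eq:zeta} shows that some restriction is needed, since \eqref{eq:Q} with coefficient $1$ already fails at $m=N-N_f$. Outside this range the walls give further corrections, which we have not computed.

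\paragraph{$q$-Painlev\'e VI.}
The case $N=2$, $N_f=4$, $m=-2$ of Theorems \ref{thm:main} and \ref{thm:blowup} concerns the partition function behind the $q$-Painlev\'e VI tau function of \cite{JNS17}, now for generic $q_1,q_2$. We have not worked out how to pass from these bilinear equations to a nonlinear form of the quantum equation.

\paragraph{Analytic questions.}
For $p\ne1$, or in the presence of matter, our results are identities of formal series. It would be useful to realize the series \eqref{eq:tau} as operators on a space of functions.

\appendix
\section{Convergence of the tau functions for $q_1q_2=1$}\label{sec:conv}

We prove the convergence statement of Theorem \ref{thm:BGM}. By \eqref{eq:gauge} it suffices to treat $\sum_{|\Lambda|=j}s^\Lambda\cZ(uq^\Lambda;q,q^{-1}|z)$, $\Lambda\in\ZZ^N$, expanded by \eqref{eq:Z} into a sum over $(\Lambda,\vl)$. Transposition of diagrams shows that $\cZ$ is symmetric in $q_1,q_2$. So, replacing $(q,\Lambda,s)$ with $(q^{-1},-\Lambda,s^{-1})$ if necessary, we may assume $|q|<1$. Below, $C$ denotes constants that do not depend on $\Lambda$, $\vl$ or $z$.

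Define $w_x$ for $x\in\ZZ$ by $w_{Nk+\alpha-1}=u_\alpha q^k$. The character $S$ of a term equals
\[
S=(1-q)\sum_{x\in\mathcal M}w_x,\qquad \mathcal M=\{N(\Lambda_\alpha+i-1-\lambda^\alpha_i)+\alpha-1:\ i\ge1,\ 1\le\alpha\le N\}.
\]
There is a unique partition $Y$ with $\mathcal M=\{j+i-1-Y_i\}_{i\ge1}$, and $Y$ determines $(\Lambda,\vl)$. Let $\mathsf h(Y)$ be the sum of its hook lengths and $\mathsf c(Y)$ the sum of the contents of its boxes. Since $\mathsf h(Y)=\sum_{(i,i')\in Y}(i+i'-1)$, we have $\mathsf h(Y)\ge|\mathsf c(Y)|$ and $\mathsf h(Y)\ge C^{-1}|Y|^{3/2}$.

\paragraph{The vector factor.}
Expanding in powers of $q$, we get $-SS^*/P=\sum_{x\in\mathcal M,\ y\notin\mathcal M}w_x/w_y$. So $\E[(N-SS^*)/P]$ is a constant times $\prod(1-w_x/w_y)^{-1}$ over the same $(x,y)$. For $\ell>0$, the number of these $(x,y)$ with $y-x=\ell$ is the number $b_\ell$ of hooks of length $\ell$ in $Y$. The number with $x-y=\ell$ is $b_\ell+\ell$, as one sees in each residue class modulo $\ell$.

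The numbers $w_x$ are distinct, and $|w_x/w_y|$ equals $|q|^{(x-y)/N}$ up to a factor bounded above and below. Hence $|1-w_x/w_y|^{-1}$ is at most $C|q|^{\ell/N}$ in the first case and at most $1+C|q|^{\ell/N}$ in the second. Since $\prod_\ell(1+C|q|^{\ell/N})^\ell$ converges,
\[
\big|\E[(N-SS^*)/P]\big|\le C^{1+|Y|}|q|^{\mathsf h(Y)/N}.
\]

\paragraph{The classical factor.}
By \eqref{eq:F},
\[
\cF((1-q)w_x)=-\frac xN\log z-\frac{mx^2}{2N^2}\log q+O(|\log z|+|x|+1).
\]
The set $\mathcal M$ differs from $\ZZ_{\ge j}$ in at most $2\sqrt{|Y|}$ points, and the sum of $|x|$ over these points is $O(|Y|)$. In particular $\sum_\alpha|\Lambda_\alpha|=O(1+\sqrt{|Y|})$. Adding a box to $Y$ changes $\sum x$ by $-1$, and changes $\sum x^2$ by twice the content of the box plus $O(1)$. Therefore
\[
|s^\Lambda e^{\cF(S)}|\le C^{1+|Y|}e^{C|\log z|(1+\sqrt{|Y|})}\,|z|^{|Y|/N}|q|^{-m\mathsf c(Y)/N^2}.
\]

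Multiplying the two estimates, we bound the term labelled by $Y$ by
\[
C^{1+|Y|}e^{C|\log z|(1+\sqrt{|Y|})}\,|z|^{|Y|/N}\,|q|^{(N-|m|)\mathsf h(Y)/N^2}.
\]
There are at most $2^k$ partitions of size $k$. So the series converges absolutely and locally uniformly in $\log z$, for all $z\neq0$ if $|m|<N$ and for small $|z|\neq0$ if $|m|=N$.

\end{document}
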